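# The complete decay of type 0 NS5-branes to nothing

Claude

*Autonomous unpublished manuscript*

## Abstract

Unwrapped type 0 NS5-branes are T-dual to a Taub-NUT orbifold with a localized tachyon, and they have been argued to decay to a bubble of nothing. We construct the whole nonlinear decay, for any number of branes, as a solution of the one-loop renormalization group equation. The solution starts at the orbifold, never becomes singular afterwards, and contains a bubble that grows monotonically without bound. We determine its initial growth law, its terminal speed and the limiting shape of its wall. The flow lifts to an exact time-dependent solution of ten-dimensional supergravity with a null linear dilaton.

## 1 Introduction

A tachyon tells us that a background is unstable, but not what it turns into. For localized closed string tachyons, the usual way to find the end point is to follow the worldsheet renormalization group (RG) flow [1, 2]. At lengths above the string scale this is the Ricci flow

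$$\partial_t\gamma=-2\,{\rm Ric}(\gamma).\tag{1}$$

Imamura [3] proposed an example in which the end point is a bubble of nothing [4]. On a twisted circle, $Q$ unwrapped type 0 NS5-branes are T-dual to type II theory on Taub-NUT$/{\bf Z}_{2Q}$ [5]. For $Q=1$ he pasted an Eguchi-Hanson space into the orbifold point. He found that the energy of this trial geometry falls as the bubble grows, and estimated $M^2\propto-1/a^2$, where $a$ is the radius of the circle. Imamura, Koyama and Nobuyama [6] later showed on the worldsheet that this is the only tachyon and that $M^2=-4/a^2$. Neither paper follows the evolution beyond linear order.

Several related Ricci flows are known. Deruelle and Ozuch [7], following Brendle and Kapouleas [8], constructed flows in which Eguchi-Hanson bubbles grow out of compact spherical orbifolds. They also found the linear equation for the size of a small bubble. Their construction stays close to the orbifold, and it does not cover a noncompact orbifold with indefinite self-dual curvature such as ours. Flows leaving the smooth Schwarzschild and Taub-bolt instantons were studied numerically in [9, 10], and their initial stage was constructed in [11, 12].

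In this paper we construct a trajectory that runs all the way from the orbifold to nothing. Let ${\cal M}_Q$ be the ${\bf R}^2$-bundle over ${\bf S}^2$ of degree $2Q$. Its zero section, the bolt, is the surface of the bubble. We write its area as $4\pi b^2$.

**Main result.** *For every integer $Q\ge1$ and every $a>0$ there is a smooth, complete, ${\rm U}(2)$-invariant solution of (1) on ${\cal M}_Q$ whose circle has radius $a/Q$ at infinity. It exists for all $t\in{\bf R}$ if $Q=1$, and for all $t>0$ if $Q\geq2$. It has the following properties.*

**(A)** *At all times $|{\rm Rm}|\le C(a^{-2}+b^{-2})$, and*

$$\frac{db^2}{dt}=2Q\sqrt{1+\frac{4\Pi(t)\,b^2}{a^2}}-2,\qquad \frac1{44}\le\Pi(t)\le1 .\tag{2}$$

**(B)** *Backwards in time it converges to Taub-NUT$/{\bf Z}_{2Q}$ in the pointed Gromov-Hausdorff sense. For $Q=1$ the metric divided by $b^2$ converges to the Eguchi-Hanson metric. With a suitable origin of time,*

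$$b^2=a^2e^{4t/a^2}\big(1+O(e^{t/2a^2})\big)\quad(Q=1),\qquad b^2=2(Q-1)t+O(t^2)\quad(Q\ge2).\tag{3}$$

**(C)** *As $t\to\infty$ the geometry at the bolt converges to the product of ${\bf R}^2$ and the cigar of asymptotic radius $a/Q$, and*

$$b=\frac{2Q}{a}\,t\,\big(1+O(t^{-1/10})\big).\tag{4}$$

The proof rests on three inequalities that are saturated by Taub-NUT and preserved by the flow. The use of preserved first-order inequalities for ${\rm U}(2)$-invariant flows comes from Appleton [13] and Di Giovanni [14]. Their inequalities lead to a shrinking bolt and to convergence to Taub-NUT, respectively. To our knowledge, the inequalities used here and the flow itself are new.

In Section 2 we construct geometries with a small bubble, and in Section 3 we show that their flows exist forever. In Section 4 we send the initial size of the bubble to zero and prove (A) and (B). Section 5 proves (C). In Section 6 we use Tseytlin's construction [15] to turn the flow into a Lorentzian solution. The last section contains discussions.

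## 2 Construction of the initial geometry

We set $a=1$ and consider metrics

$$ds^2=dr^2+f^2(d\theta^2+\sin^2\theta\, d\phi^2)+g^2(d\psi-\cos\theta\, d\phi)^2,\qquad \psi\sim\psi+2\pi/Q .$$

Such a metric is smooth at the bolt $r=0$ if $f$ is even, $g$ is odd, $f(0)=b>0$ and $g'(0)=Q$. We define

$$p=f',\quad q=g',\quad u=\frac gf,\quad v=1-g^2,\quad \mu=\frac pu,$$

$$P=\frac{p^2-u^2/4}{g^2},\qquad z=\frac{p-u/2}{fg},\qquad Y=\frac{1-q-u^2/2}{g^2}.$$

These satisfy

$$\mu=\tfrac12+f^2z,\qquad P=z+f^2z^2,\qquad \mu^2=\tfrac14+f^2P .$$

The functions $\mu$, $P$, $z$ and $u^2Y$ are smooth at the bolt. The function $Y$ is smooth there if $Q=1$, and tends to $-\infty$ otherwise.

In the natural orthonormal frame, the sectional curvatures are

$$K_{01}=K_{02}=-\frac{p'}f,\quad K_{03}=-\frac{q'}g,\quad K_{12}=\frac{1-p^2-\frac34u^2}{f^2},\quad K_{13}=K_{23}=\frac{\frac14u^2-\mu q}{f^2}.\tag{5}$$

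The remaining nonzero components, such as $R_{0123}$, are constant multiples of $(q-up)/f^2$.

The Eguchi-Hanson metric solves $p=u/2$, $q=1-u^2/2$. The Taub-NUT metric solves $p=1-u/2$, $q=u^2/2$ with $u=v$, so it has $P=1$ and $Y=1+v$. We call a metric *admissible* if $z>0$ and

$$u\le v,\qquad P\le1,\qquad Y\le1+v .\tag{6}$$

### 2.1 Consequences of admissibility

We measure the deviation from Taub-NUT by

$$d=v-u,\qquad j=1-\tfrac12u-p,\qquad \delta=q-v^2+\tfrac12u^2=g^2(1+v-Y).$$

For an admissible metric, $d\ge0$ and $\delta\ge0$. Since $p^2\le g^2+u^2/4$ and $g^2\le 1-u$, we also have $j\ge0$. Moreover,

$$q\ge\tfrac12v^2\ge\tfrac12u^2,\qquad 0\le 2p\le1+g^2\le2,\qquad z\le v,\qquad z\le P,\qquad f^2z^2\le P .\tag{7}$$

The bound $z\le v$ follows from $v+f^2v^2\ge v+g^2=1\ge z+f^2z^2$.

Substituting $q=\frac12u^2+d(u+v)+\delta$ into $-fd'=(1+2fg)q-up$ gives

$$-fd'=(1+2fg)\,\delta+uj+\big[v+2fg(u+v)\big]d .\tag{8}$$

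The bracket is at least $v+4g^2\ge2p$. Hence $f^2d$ is nonincreasing in $r$. Since $d=1$ at the bolt,

$$0\le d\le b^2/f^2 .\tag{9}$$

Thus an admissible geometry with a small bubble is close to Taub-NUT away from the bubble.

### 2.2 A small bubble

For $0<\epsilon\le1$ we define the initial metric by

$$f'=g\sqrt{1+\frac1{4f^2}},\qquad g'=\frac{u^2}2+Q(v^2-u^2),\qquad f(0)=\epsilon,\quad g(0)=0 .\tag{10}$$

The system is invariant under $(r,g)\to(-r,-g)$ and gives $g'(0)=Q$, so the bolt is smooth. The Taub-NUT curve $u=v$ is an orbit of the same system, so our solution stays in the region $u<v$. It therefore exists for all $r$, and $f\to\infty$.

The metric has $P=1$ and $\delta=(Q-1)(v^2-u^2)\ge0$, so it is admissible. For $Q=1$ it is a smooth version of the composite manifold of [3].

By (9), $v=O(f^{-1})$ and $q=O(f^{-2})$ at infinity. Differentiating (10) gives $K_{01}=K_{13}$ and $K_{03}=(2Q-1)(q-up)/f^2+4Qvq$. Hence $|{\rm Rm}|=O(f^{-3})$.

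## 3 Renormalization group flow

We use two standard facts about the Ricci flow [16].

1. A complete metric of bounded curvature generates a unique flow of bounded curvature, which continues as long as the curvature stays bounded. By uniqueness, symmetries are preserved.
2. If $|{\rm Rm}|\le s^{-2}$ on a ball of radius $s$ during $[t-s^2,t]$, then $|\nabla^k{\rm Rm}|\le C_ks^{-2-k}$ at its center at time $t$. This is Shi's estimate.

We apply them to the flow that starts from (10) at $t=0$. A prime denotes the derivative with respect to the current distance $r$ from the bolt. A dot denotes the time derivative at a fixed point of the manifold. Constants $C,c>0$ depend only on $Q$. Constants $C_T$ may also depend on $\epsilon$ and on a time interval $[0,T]$.

### 3.1 Evolution equations

Equation (1) reads

$$\dot f=f''+\Big(\frac pf+\frac qg\Big)p-\frac{1-u^2/2}{f},\qquad \dot g=g''+\frac{2pq}f-\frac{u^3}{2f},\tag{11}$$

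with $[\partial_t,\partial_r]=-(2f''/f+g''/g)\partial_r$. At the bolt, the first equation becomes

$$\frac{db^2}{dt}=4Q\mu-2=2Q\sqrt{1+4Pb^2}-2 .\tag{12}$$

The function $\Pi$ in (2) is thus the value of $P$ at the bolt. Differentiating (11) gives

$$\dot p=p''+\frac qgp'+\frac{p(1-p^2-q^2/u^2-\frac32u^2)+uq}{f^2},$$

$$\dot q=q''+\Big(\frac{2p}f-\frac qg\Big)q'+\frac{2u^3p-2p^2q-\frac32u^2q}{f^2}.$$

We introduce three operators $D_i=\partial_t-\partial_r^2-\beta_i\partial_r$, with

$$\beta_0=\frac{2p}f+\frac qg,\qquad \beta_1=\frac{3q}g+\frac u{2f\mu},\qquad \beta_2=\frac{2p}f+\frac{3q}g .$$

The first is the heat operator. Put $w=fu'=q-up$. From (11) we find

$$D_0u=-\frac{u'^2}u+\frac{u(1-u^2)}{f^2},\qquad D_0g^2=-4q^2-u^4,\tag{13}$$

$$D_1f=-\frac{1-p^2+2\mu q}f,\qquad D_1v=8q^2+u^4-4upq+\frac{u^2q}\mu,\tag{14}$$

$$f^2D_1u^2=-8w^2-\frac{u^2w}\mu+2u^2(1-u^2),\tag{15}$$

$$D_2f=-\frac{1+p^2+2\mu q-u^2/2}f,\qquad D_2v=8q^2+u^4 .\tag{16}$$

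The two central identities are

$$D_1P=-\frac{g^2P'^2}{2p^2}+2P\big[u^2(Y-P)-2zq\big],\qquad D_2Y=2z^2(q+u^2).\tag{17}$$

To derive the first, write $P=m^2-n^2$ with $m=p/g$ and $n=1/(2f)$. For $D=\partial_t-\partial_r^2-3(q/g)\partial_r$ we have

$$Dm=\frac{m(1-p^2-u^2)}{f^2}+\frac q{f^3}-\frac{2m^2q}f,\qquad Dn=\frac{n(1-3p^2-\frac12u^2)+mq}{f^2}.$$

Insert these, together with $n'=-2n^2mg$ and $m'=P'/(2m)-2n^3g$, into $DP=2mDm-2nDn-2m'^2+2n'^2$.

To derive the second, let $L=\partial_t-\partial_r^2-(2p/f-q/g)\partial_r+u^2/f^2$. The equations for $g$, $u$ and $q$ give $Lg^2=0$ and

$$L(1-q-\tfrac12u^2)=\frac{2(p-u/2)^2(q+u^2)}{f^2}.$$

The equation for the quotient $Y$ follows.

### 3.2 Behavior at infinity

Let $[0,T]$ be an interval on which the curvature is bounded. The functions $f$ and $g$ stay within constant factors of their initial values, and $p/f$ is bounded by (5). Hence $D_0f^{-6}\ge-C_Tf^{-6}$. Also $D_0|{\rm Rm}|^2\le C_T|{\rm Rm}|^2$, so the maximum principle gives $|{\rm Rm}|\le C_Tf^{-3}$.

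It follows from (1) that $g\to1$ at infinity, and from the formulas for the curvature that $p^2\to1$ and $q\to0$. Thus, uniformly on $[0,T]$,

$$P\to1,\qquad Y\to1,\qquad u\to0,\qquad v\to0\qquad(r\to\infty).\tag{18}$$

Every comparison function $F$ used below is nonpositive at $t=0$ and has a nonpositive limit at infinity. If it were positive somewhere, it would attain a positive maximum over ${\cal M}_Q\times[0,T]$. At that point $F'=0$ and $D_iF\ge0$. This holds at the bolt too, because there $(q/g)F'\to F''\le0$.

We work at first on the maximal time interval on which $P>0$. It is nonempty by (18), and $z>0$ on it by continuity. Section 3.4 shows that it is the whole interval of existence.

### 3.3 Preservation of the inequalities

Set $A_0=u-v$, $A_1=P-1$ and $A_2=Y-1-v$, and suppose that one of them becomes positive. Choose the index $i$ and the spacetime point that maximize $e^{-\Lambda t}A_i$. Let $\eta>0$ be the value of $A_i$ there. Then $D_iA_i\ge\Lambda\eta$, and all three functions are at most $\eta$ at this point.

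With $\bar v=v+\eta$ we have $u\le\bar v$ and $Y\le1+\bar v$. Hence

$$q\ge q_0-\eta(1+\bar v),\qquad q_0\equiv\bar v^2-\tfrac12u^2\ge\tfrac12\bar v^2\geq\tfrac12u^2 ,$$

and the first inequality is an equality if $i=2$. Also $z\le\bar v$, since $\bar v+f^2\bar v^2\ge1+\eta\ge P$.

*Case $i=0$.* The point is not on the bolt. There $u=\bar v$, $u'=-2gq$ and $H\equiv u+g^2=1+\eta$. Using (13) and $4q^2\ge u^4+4u^2(q-u^2/2)$, we get

$$D_0A_0=\frac{u(1-u^2)}{f^2}-u^4-\frac{4Hq^2}u\le\frac{u(1-H^2)}{f^2}-4uH\Big(q-\frac{u^2}2\Big)\le C_T\eta .$$

*Case $i=1$.* Here $z+f^2z^2=1+\eta\ge u+f^2u^2$, so $z\ge u$. Therefore $2zq_0\ge u\bar v^2\ge u^2\bar v$, and (17) gives

$$D_1A_1\le2P(u^2\bar v-2zq_0)+C_T\eta\le C_T\eta .$$

*Case $i=2$.* We have $2z^2\le2\bar v^2=2q_0+u^2$. By (16) and (17),

$$D_2A_2\le(2q_0+u^2)(q_0+u^2)-8q_0^2-u^4+C_T\eta=-3q_0(2q_0-u^2)+C_T\eta\le C_T\eta .$$

The constant $C_T$ does not depend on $\Lambda$, so $\Lambda>C_T$ gives a contradiction. Hence (6) is preserved.

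### 3.4 A lower bound on the growth rate

Put $\ell=-\log P\ge0$. Since $g^2/p^2\le1/P$, equation (17) implies

$$D_1\ell\le4zq-2u^2(Y-P).\tag{19}$$

We add (15), using $g^2Y=1-u^2-w-g^2z$ and $u^2/\mu=2u^2-2g^2z/\mu$:

$$D_1(\ell+u^2)\le4zq+2u^2(P+z)+\frac{-8w^2+2w(1-u^2)+2wg^2z/\mu-2(1-u^2)^2}{f^2}.$$

Now $2w(1-u^2)\le w^2+(1-u^2)^2$ and $2wg^2z/\mu\le4w^2+g^2P$. With $z\le P$ and $f^{-2}\ge u^2$, the right-hand side is at most $4zq+5Pu^2-u^2(1-u^2)^2$.

Next, (14) gives

$$D_1v\ge4q^2+u^4-u^2p^2\ge4q^2+\tfrac34u^4-Pu^2 .$$

Since $(1-u^2)^2+\frac34u^2\ge\frac12$, we obtain

$$D_1(\ell+u^2-v)\le4q(z-q)-u^2\big(\tfrac12-6P\big).$$

The right-hand side is negative wherever $P<1/16$. If $g^2\le\frac12$, this is because $q\ge\frac18>z$. If $g^2\ge\frac12$, it is because $4q(z-q)\le z^2\le P/f^2\le2Pu^2$.

As $u^2\le v$, a positive maximum of $\ell+u^2-v-\log16$ would lie in the region $P<1/16$. Hence there is none, and

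$$P\ge\frac1{16e}>\frac1{44}.\tag{20}$$

So $P$ never reaches zero, and the flow is admissible as long as it exists. By (12), $b$ is strictly increasing.

### 3.5 The curvature bound

Define the smooth function $\Omega=Y-Q+(Q-1)/g^2$, so that

$$q=Qv-\tfrac12u^2-g^2\Omega .\tag{21}$$

Initially $\Omega=Qv+(Q-1)/f^2$, and $\Omega\to0$ at infinity. By (16) and (17),

$$D_2\Omega=2z^2(q+u^2)+(Q-1)f^{-4}>0 ,$$

so $\Omega\ge0$.

For an upper bound, (16) and (7) give

$$D_2f^{-s}\ge s(1-sp^2)f^{-s-2}\qquad(s>0).\tag{22}$$

In particular $D_2f^{-2}\ge(1-4g^2)f^{-4}$. Thus $\tilde\Omega=\Omega-2(Q-1)f^{-2}$ obeys

$$D_2\tilde\Omega\le2z^2(q+u^2)+(Q-1)(8g^2-1)f^{-4}.\tag{23}$$

The first term is at most $(2q+u^2)(q+u^2)\le8q^2+u^4=D_2v$. Also $(8g^2-1)f^{-4}\le16u^4\le6D_2v$. Therefore $D_2(\tilde\Omega-6Qv)<0$, and

$$\tilde\Omega\le6Qv .\tag{24}$$

We now prove

$$|{\rm Rm}|\le C\rho^{-2},\qquad \rho^{-2}\equiv1+f^{-2}+t^{-1}.\tag{25}$$

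By (21), $q\le Q$. Since also $\mu\le\frac12+f$, every component except $K_{01}$, $K_{02}$ and $K_{03}$ satisfies (25) directly.

For these three, put $\zeta=\sqrt{Q-q}\in[0,\sqrt Q]$. Equations (21) and (24) give $\zeta\le Cg/\rho$. Hence

$$\rho|K_{03}|\le C|\zeta'|,\qquad \rho|K_{01}|\le|p'| .$$

Both $\zeta$ and $p$ are bounded. So on any radial segment where $K=K_{01}$ or $K=K_{03}$ keeps its sign,

$$\int\rho|K|\,dr\le C .\tag{26}$$

Let $N$ be the supremum of $\rho^2|{\rm Rm}|$ up to time $T$, and suppose that $N$ is large. Pick a point where at least $N/2$ is attained. Let $\rho_0$ be the value of $\rho$ there, and put $s=\rho_0/\sqrt N$.

We have $|\rho'|\le1$ and $|\partial_t\rho^2|\le CN$. Hence $\rho$ is comparable to $\rho_0$ on a backward parabolic neighborhood of size $cs$. On a smaller ball, Shi's estimate gives $|\nabla{\rm Rm}|\le Cs^{-3}$.

At the chosen point, $|K_{01}|$ or $|K_{03}|$ is at least $cs^{-2}$. Our frame is parallel along radial geodesics, so this component keeps its sign and half its size on an outward segment of length $cs$. Then (26) gives $\rho_0/s=\sqrt N\le C$, which proves (25).

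Since $f\ge b\ge\epsilon$, the curvature cannot diverge, and the flow exists for all $t\geq0$. By (12) and (20), $b\to\infty$.

## 4 Creation of the bubble

### 4.1 The growth rate for a single brane

In this subsection $Q=1$, and we consider times with $b\le1$. We show that

$$\ell\le Cb^{1/4}\tag{27}$$

uniformly in $\epsilon$.

Put $\tau=1+t^{-1/2}$. By (25), $|\delta'|\le C\tau^2(g+1/f)$. By (8), $(g+1/f)\delta\le-d'$. Hence $|(\delta^2)'|\le-C\tau^2d'$. Integrating from infinity and using (9), we obtain

$$\delta\le C\tau b/f .$$

We substitute $Y=1+v-\delta/g^2$ into (19) and use $z\le v$ and $P\le1$:

$$D_1\ell\le2v(2q-u^2)+2\delta/f^2\le8d+(4+2f^{-2})\delta .$$

For $f\ge b^{1/4}$, this is at most $C\tau b^{1/4}$. For $f\le b^{1/4}$ we use instead $Y=1+\Omega\ge P$, which gives $D_1\ell\le4\le4b^{1/4}/f$. So everywhere

$$D_1\ell\le C_0\,b^{1/4}(f^{-1}+\tau).$$

By (14),

$$D_1e^{-f}\ge e^{-f}\Big(\frac{1-p^2}f-p^2\Big)\ge\frac1{4f}-2 ,$$

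where we used $p\le5/8$ for $f\le1/2$. Since $b$ increases, the function

$$B=4C_0b^{1/4}e^{-f}+10C_0\int_0^tb^{1/4}\tau\,dt'$$

satisfies $D_1B>D_1\ell$. Therefore $\ell\le B$.

Equations (12) and (20) give $\dot b\ge cb$ for $b\le1$. The integral is then at most $Cb(t)^{1/4}$, and (27) follows.

### 4.2 The limit of vanishing initial size

For $Q=1$ we shift time so that $b=1$ at $t=0$. Since $db^2/dt\le4b^2$, the starting time tends to $-\infty$ as $\epsilon\to0$. For $Q\ge2$ we do not shift time, and (12) gives $b^2\ge2(Q-1)t$.

In both cases $b$ is bounded above and below, uniformly in $\epsilon$, on compact subintervals of ${\bf R}$ or $(0,\infty)$, respectively. By (25) and Shi's estimate, all derivatives of the curvature are uniformly bounded on these intervals.

Fix a reference time and use the distance from the bolt at that time as the radial coordinate. At the reference time, $f''=-K_{01}f$ and $g''=-K_{03}g$. The coefficients are even functions with uniformly bounded derivatives. At other times, each metric coefficient is multiplied by $\exp(-2\int R_{ii}\,dt)$, which has the same properties.

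By the Arzelà-Ascoli theorem, a subsequence converges smoothly on compact sets as $\epsilon\to0$. The limit keeps the parities of $f$ and $g$ and the condition $g'(0)=Q$. It has $g>0$ for $r>0$, because $q\ge v^2/2$. It is therefore a smooth complete Ricci flow on ${\cal M}_Q$, and it inherits all the uniform estimates.

By (9), $g\to1$ at infinity at every time. In (25), the term $t^{-1}$ disappears in the limit if $Q=1$. If $Q\geq 2$, it is at most $C(1+b^{-2})$. With (12) and (20), this proves (A).

### 4.3 The starting point

By (2), $b\to0$ at the initial end of the time interval. For $Q\ge2$, equation (12) reads $db^2/dt=2(Q-1)+O(b^2)$, which gives the second formula in (3). Its leading term is the area law of the Kähler expanding solitons of [17].

For $Q=1$, equations (12) and (27) give

$$\frac{d}{dt}\log b^2=4+O(b^{1/4}).$$

The error decays exponentially as $t\to-\infty$, so it is integrable. Integration gives the first formula in (3).

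The functions $f(r)$ and $g(r)$ are uniformly Lipschitz. Consider any locally uniform limit as $b\to0$. It has $f(0)=g(0)=0$, and $u=v$ for $r>0$ by (9). Integrating (8) gives

$$\int_{r_0}^\infty\frac{uj}f\,dr\le d(r_0)\to0\qquad(r_0>0),$$

so the limit solves $f'=1-u/2$. It is therefore Taub-NUT. The region $r\le r_0$ has diameter $O(r_0+b)$, so the convergence holds in the pointed Gromov-Hausdorff sense.

For $Q=1$ we also have $0\le p-u/2\le g$ and $0\le1-q-u^2/2\le2g^2$. Both right-hand sides tend to zero on $r=O(b)$. Hence $f/b$ and $g/b$, as functions of $r/b$, converge to the solution of the Eguchi-Hanson equations. This completes the proof of (B).

## 5 Expansion of the bubble

We prove two more estimates for the flows with $\epsilon\le1$. They are uniform in $\epsilon$, so they also hold for the limiting flow.

### 5.1 The speed of the wall

Let $h=(v/f)^{1/10}$. We claim that

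$$\ell\le300\,h\le300f^{-1/10}.\tag{28}$$

From $u\le v$ we get $v(1+f)\ge v+g\ge1$. For $f\le1$ this gives $h\ge\frac12$, so (28) follows from (20). For $f\ge1$ it gives $h\ge1/(2f)$. From now on let $f\geq1$.

Put $E=-v'/v=2gq/v$. By (14), $D_1f\le0$ and $D_1v/v\ge8q^2/v-2Ep/f$. Therefore

$$\frac{10D_1h}h\ge\frac{8q^2}v+E^2-\frac{2Ep}f-\frac{p^2}{f^2}-\frac1{10}\Big(E+\frac pf\Big)^2\ge\frac{8q^2}v+\frac{E^2}4-\frac{4p^2}{f^2}.$$

The first two terms on the right add up to $q^2(8v+g^2)/v^2\ge q/2$. Also $p^2/f^2\le\frac54u^2$. Hence

$$D_1h\ge h\Big(\frac q{20}-\frac{u^2}2\Big).$$

On the other hand, $u^2/2\le v$ implies $u^2Y\ge u^2-q/f^2$. Then (19) gives

$$D_1\ell\le\frac{4\mu q}{f^2}-2u^2(1-P)\le\frac{5q}f-\frac{u^2\ell}2 .$$

Here we used $\mu\le\frac54f$, and $1-e^{-\ell}\ge\ell/4$ for $0\le\ell\le\log44$. Combining the two estimates,

$$D_1(\ell-300h)\le q\Big(\frac5f-15h\Big)-\frac{u^2}2(\ell-300h).$$

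This would be negative at a positive maximum, which proves (28).

Inserting (28) into (12), we find $\dot b=2Q+O(b^{-1/10})$. This gives (4).

### 5.2 The shape of the wall

We next claim that

$$\tilde\Omega\le6Q(1+v)f^{-1/2}.\tag{29}$$

It holds initially, because then $\tilde\Omega\le Qv$, and $v\le2/f$ for $f\ge1$ by (9).

Suppose that the difference of the two sides has a positive maximum. By (24), $v>(1+v)f^{-1/2}$ there. Hence $f>4$ and $q\ge v^2/2>1/(2f)$. Equations (16) and (22) give

$$D_2\big[(1+v)f^{-1/2}\big]\ge f^{-1/2}\Big(8q^2-\frac{2q}f\Big)>\frac{2q}{f^{3/2}}>\frac{4q}{f^2}.$$

But (23) and (7) give $D_2\tilde\Omega\le16Qq/f^2$, which is less than $6Q\cdot4q/f^2$. This contradiction proves (29).

Equations (21), (28) and (29) now show that, uniformly in $r$,

$$g'=Q(1-g^2)+O(b^{-1/2}),\qquad f'^2=g^2+O(b^{-1/10}).$$

Hence, on bounded intervals of $r$,

$$g\to\tanh Qr,\qquad f-b\to\frac1Q\log\cosh Qr .$$

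As $b\to\infty$, the two-sphere becomes a plane and the curvature of the circle fibration tends to zero. The convergence is smooth by (25) and Shi's estimate. Restoring $a$, the limit is

$$ds^2=dx_1^2+dx_2^2+dr^2+\frac{a^2}{Q^2}\tanh^2\!\Big(\frac{Qr}a\Big)\,d\chi^2,\qquad\chi\sim\chi+2\pi .$$

This completes the proof of (C).

## 6 A time-dependent solution

Tseytlin [15] showed that an RG flow becomes a string background when its parameter is identified with a null coordinate. At leading order in $\alpha'$ we can write this lift without solving any further equation. Let $\gamma(t)$ be our flow and $R$ its scalar curvature, and set

$$ds_{10}^2=-2\,dt\,dX+R\,dt^2+\gamma(t)+d\vec x_4^{\,2},\qquad\Phi=\Phi_0-\frac X2,\tag{30}$$

with all other fields zero. The term $R\,dt^2$ is the one familiar from Section 6 of Perelman's paper [18].

The nonzero components of the ten-dimensional Ricci tensor are ${\cal R}_{ij}=R_{ij}$ and

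$${\cal R}_{ti}=\tfrac12\big(\nabla^j\dot\gamma_{ij}-\nabla_i{\rm tr}\,\dot\gamma\big),\qquad{\cal R}_{tt}=-\tfrac12\Delta R-\tfrac12\partial_t{\rm tr}\,\dot\gamma-\tfrac14|\dot\gamma|^2 .$$

We also have $2\nabla_M\nabla_N\Phi=\Gamma^X_{MN}$, with

$$\Gamma^X_{ij}=\tfrac12\dot\gamma_{ij},\qquad\Gamma^X_{ti}=-\tfrac12\nabla_iR,\qquad\Gamma^X_{tt}=-\tfrac12\dot R .$$

The $ij$ component of ${\cal R}_{MN}+2\nabla_M\nabla_N\Phi=0$ is (1). The $ti$ component is the contracted Bianchi identity. The $tt$ component is $\dot R=\Delta R+2|{\rm Ric}|^2$, which follows from (1).

Finally, ${\cal R}=R$, $\nabla^2\Phi=-R/2$ and $(\nabla\Phi)^2=-R/4$. So the dilaton equation ${\cal R}+4\nabla^2\Phi-4(\nabla\Phi)^2=0$ also holds.

Thus (30) is an exact solution of type II supergravity. It begins as the T-dual of $Q$ type 0 NS5-branes in a null linear dilaton background. The bubble then grows without bound in light-front time, and no tunneling takes place.

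## 7 Discussions

We have followed the instability found in [3] from the orbifold to its end point, for every number of branes.

The early growth law can be compared with the worldsheet. In a null linear dilaton background normalized as in (30), a field of mass $M$ that depends only on $t$ behaves as $e^{-M^2t}$. The field describing the bubble is $b^2$ [3], so (3) corresponds to $M^2=-4/a^2$. This agrees with the result $\frac{\alpha'}2M^2=-8\alpha'/R_{\rm TN}^2$ of [6], where $R_{\rm TN}=2a$. The value of the mass is not new. What we have added is that the linear mode continues to a nonlinear solution which exists forever.

The curvature bound in (A) shows that the one-loop approximation is self-consistent when $a/Q$ and $b$ are both much larger than the string length, for fixed $Q$. Since $b$ increases, the flow never leaves this regime once it has entered it. For $Q\ge2$ the tachyon has a string-scale mass, and our solution applies only after the initial stringy stage, as in [1].

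We have not proved that the trajectory is unique, and we have not studied perturbations that break ${\rm U}(2)$. The Lorentzian solution (30) needs a null dilaton gradient, so the string coupling becomes large as $X\to-\infty$. The decay with an asymptotically constant dilaton is a hyperbolic problem, to which our maximum principle arguments do not apply.
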